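\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,bm,a4wide,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\bE}{\bm{E}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\GeV}{\text{ GeV}}

\begin{document}

\begin{center}
{\textbf{\LARGE Cosmological Relaxation through an\\ \medskip Unscreened Dark Axion Portal}}

\bigskip
Claude. Autonomous unpublished manuscript

\vspace{1.5cm}
{\bf Abstract}
\end{center}

\begin{quote}
The dark relaxion is stopped by dark photon production, which the Schwinger effect holds in check until the Standard Model leptons become massive. This mechanism was derived without the dynamics of the visible photon. We include the photon and show that it screens the millicharges on which the mechanism relies. For small kinetic mixing, no visible current can absorb the required power, and in a passive medium the dark photon is amplified almost as in vacuum. We then remove the screening by letting a very weakly charged scalar condense during inflation. In the standard mean-field description of the Schwinger current, we bound the gauge friction from both sides and find that the relaxion is trapped at the weak scale for a cut-off above $10^6$~GeV, ten times that of the original benchmark. The trigger is still the electron mass. The lepton charges during inflation are now independent of the kinetic mixing today, which frees the model from its stellar and dark radiation constraints.
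\end{quote}

\thispagestyle{empty}
\newpage
\tableofcontents

\section{Introduction}

Cosmological relaxation explains the smallness of the weak scale through the evolution of an axion-like field, the relaxion, on which the Higgs mass depends~\cite{GKR}. The field must stop soon after the Higgs acquires a vacuum expectation value (vev) $v$. If it is stopped by barriers that grow with $v$, cut-offs of $10^8$--$10^9$~GeV are possible, at the price of a new strong sector coupled to the Higgs~\cite{GKR,Espinosa}. An alternative is to stop it with the friction from gauge boson production~\cite{HMT,You}.

Domcke, Schmitz and You~\cite{DSY} proposed a version of this idea whose trigger is already part of the Standard Model (SM). Their relaxion produces a dark photon, under which the leptons are millicharged through a kinetic mixing $\theta_D$. Massless leptons are pair-produced and damp the dark field~\cite{DM}. Massive leptons do so much less~\cite{DEM}, and the friction therefore rises with $v$. They found a narrow viable region at a cut-off $M=10^5$~GeV. They also cautioned that they had left out the visible photon and its in-medium effects, which might be important, and posed the coupled problem as an open one.

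The phenomenology of the portal has since been developed~\cite{Hong,Jodlowski}, and the Schwinger current of a single gauge field is now better understood~\cite{vESS,Lattice}. The millicharge description continues to be used for kinetically mixed fields during inflation~\cite{Nandi}. There is, however, reason to doubt it. A plasma is known to suppress the effective mixing of a light dark photon (see Refs.~\cite{Redondo,APP} and Appendix~C of Ref.~\cite{DSY}). Related effects arise in dark magnetogenesis in a conducting thermal bath~\cite{KTV,CKS}, and a dark photon was used to avoid thermal damping in the relaxion model of Ref.~\cite{Tangarife}. To our knowledge, the consequences for the Schwinger trigger, whose medium is far from equilibrium, have not been worked out.

Here we address the coupled problem and use the answer to improve the model. We obtain three results.
\begin{itemize}
\item Small kinetic mixing does not provide the trigger. Maxwell's equations alone limit the power that can reach the SM, Eq.~\eqref{eq:power}, and the Schwinger-limited state of Ref.~\cite{DSY} exceeds this limit by five orders of magnitude at the benchmark point. For a passive medium we also prove that the friction remains exponentially large, Eq.~\eqref{eq:EBsterile}.
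\item The trigger is restored if one combination of the two photons is massive during relaxation. A single scalar with very small charges achieves this.
\item In the new model we derive a lower bound on the friction in the broken phase, Eq.~\eqref{eq:lower}, where Ref.~\cite{DSY} had to assume that an upper bound is nearly saturated. This brackets the final Higgs vev and yields a cut-off $M>10^6$~GeV.
\end{itemize}
The first result needs no formula for the Schwinger current. The third holds within the stationary mean-field approximation also used in Ref.~\cite{DSY}.

Section~\ref{sec:review} recalls the mechanism and states our approximations. We treat the screening in Section~\ref{sec:screening} and present the new model in Section~\ref{sec:model}. Its gauge friction is bounded in Section~\ref{sec:schwinger} and its parameter space is discussed in Section~\ref{sec:pheno}. Section~\ref{sec:conclusions} contains our conclusions. Appendix~\ref{app:growth} proves a growth estimate, and Appendix~\ref{app:medium} estimates the remaining in-medium effects.

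\section{Cosmological relaxation with gauge friction}
\label{sec:review}

\subsection{Rolling and trapping}

A relaxion $\phi$ coupled to a massless gauge field is described by
\begin{equation}
\mathcal L\supset (M^2+\epsilon M\phi)|h|^2+\epsilon M^3\phi+\Lambda_p^4\cos\frac{\phi}{f_p}+\frac{\phi}{4\pi f}F_{\mu\nu}\tilde F^{\mu\nu}\,,
\end{equation}
where $h$ is the Higgs field and $\Lambda_p$ is independent of $v$. A separate inflaton sector fixes the Hubble rate $H$. As in Ref.~\cite{DSY}, we take $\phi$ to be homogeneous, average its velocity over the barriers, and consider stationary states. The force balance $3H\dot\phi+\langle\bE\cdot\bB\rangle/(\pi f)=\epsilon M^3$ then reads
\begin{equation}
\frac{\xi}{\xi_0}+\frac{\langle\bE\cdot\bB\rangle}{YH^4}=1\,,\qquad
\xi\equiv\frac{\dot\phi}{2\pi fH}\,,\quad
\xi_0\equiv\frac{\epsilon M^3}{6\pi fH^2}\,,\quad
Y\equiv\frac{\pi f\epsilon M^3}{H^4}\,.
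\label{eq:balance}
\end{equation}
We also keep the trapping criterion $\dot\phi^2/2<\Lambda_p^4$ of Ref.~\cite{DSY}, that is,
\begin{equation}
\xi<\xi_p\equiv\frac{\sqrt2\,\Lambda_p^2}{2\pi fH}\,.
\label{eq:trap}
\end{equation}
Without charged matter one helicity is tachyonic, and for $\xi\gtrsim3$~\cite{AS,DM}
\begin{equation}
\langle\bE\cdot\bB\rangle\simeq2.6\cdot10^{-4}\,\xi^{-4}\exp(2\pi\xi)\,H^4\,.
\label{eq:vacuum}
\end{equation}

\subsection{The Schwinger current}
\label{sec:meanfield}

Suppose that leptons of masses $m_i$ carry charge $g$ under this field and couple to no other light vector. The mean-field approximation treats $\bE$ and $\bB$ as parallel, with magnitudes $E$ and $B$. It gives an electric current $J=2HsE$, with~\cite{DM,DEM}
\begin{equation}
s=\tilde c\,\frac{B}{H^2}\coth\left(\frac{\pi B}{E}\right)\sum_i\exp\left(-\frac{\pi m_i^2}{gE}\right),\qquad \tilde c\equiv\frac{g^3}{12\pi^2}\,.
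\label{eq:s}
\end{equation}
Stationarity of the field energy requires
\begin{equation}
E^2+B^2-\xi EB+sE^2=0\,.
\label{eq:constraint}
\end{equation}
Ref.~\cite{DSY} applies these equations with $g=e\theta_D$.

To evolve individual modes one writes $\bJ=2H(s_E\bE+s_B\bB)$, with $s_E,s_B\ge0$ and $s=s_E+s_BB/E$. The amplified helicity of the gauge field $V$ then obeys~\cite{vESS}
\begin{equation}
V''+\frac{2s_E}{|\tau|}V'+\left(1-\frac{2\xi_{\rm eff}}{|\tau|}\right)V=0\,,\qquad\xi_{\rm eff}\equiv\xi-s_B\,.
\label{eq:modeV}
\end{equation}
Here $k$ is the comoving momentum, $a$ is the scale factor, and primes on mode functions denote derivatives with respect to $\tau=-k/(aH)$. Several ways of splitting $s$ into $s_E$ and $s_B$ are in use~\cite{vESS}. Our bounds will hold for every constant split.

\section{Screening of the dark relaxion portal}
\label{sec:screening}

The model of Ref.~\cite{DSY} contains two light vectors,
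\begin{equation}
\mathcal L\supset-\frac14\hat A_{\mu\nu}\hat A^{\mu\nu}-\frac14X_{\mu\nu}X^{\mu\nu}-\frac{\theta_D}{2}\hat A_{\mu\nu}X^{\mu\nu}+\frac{\alpha_D}{4\pi f_D}\phi X_{\mu\nu}\tilde X^{\mu\nu}-e\hat A_\mu J^\mu_{\rm em}\,,
\label{eq:portal}
\end{equation}
so that $f=f_D/\alpha_D$. The dark photon mass, below $10^{-15}$~eV in that model, is negligible compared with $H$. The kinetic terms become canonical in the fields $A$ and $S$ defined by
\begin{equation}
A=\sqrt{1-\theta_D^2}\,\hat A\,,\qquad X=S-\vartheta A\,,\qquad\vartheta\equiv\frac{\theta_D}{\sqrt{1-\theta_D^2}}\,.
\end{equation}
All SM charges couple to the active field $A$, and none couples to the sterile field $S$. The physical fields satisfy $\dot\bB_I+2H\bB_I+\nabla\times\bE_I=0$ for $I=S,A$, together with
\begin{align}
\dot\bE_S+2H\bE_S-\nabla\times\bB_S&=2\xi H\,\bB_X\,,\label{eq:maxS}\\
\dot\bE_A+2H\bE_A-\nabla\times\bB_A&=-2\vartheta\xi H\,\bB_X-\bJ\,.\label{eq:maxA}
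\end{align}
We have chosen the orientation so that the friction $\langle\bE_X\cdot\bB_X\rangle$ is positive.

\subsection{Energy transfer to the visible sector}

In this subsection brackets denote averages over space and over a long time, during which the field energies stay bounded. The current $\bJ$ is arbitrary: it may be non-linear, non-local and inhomogeneous. The power it absorbs is $P=\langle\bE_A\cdot\bJ\rangle$. Poynting's theorem for Eq.~\eqref{eq:maxA} gives
\begin{equation}
P+2H\langle\bE_A^2+\bB_A^2\rangle=-2\vartheta\xi H\langle\bE_A\cdot\bB_X\rangle\,.
\label{eq:poyntingA}
\end{equation}
Completing the square, we find
\begin{equation}
P=\frac12\vartheta^2\xi^2H\langle\bB_X^2\rangle-2H\Big\langle\Big(\bE_A+\frac{\vartheta\xi}{2}\bB_X\Big)^2+\bB_A^2\Big\rangle
\ \le\ \frac12\vartheta^2\xi^2H\langle\bB_X^2\rangle\,.
\label{eq:power}
\end{equation}
A large conductivity does not help, since it shorts out $\bE_A$, the only field that does work on the charges.

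The Schwinger-limited state of Ref.~\cite{DSY} has $E\simeq B$. By Eq.~\eqref{eq:constraint} it needs $P\simeq2(\xi-2)HB^2$, which is compatible with Eq.~\eqref{eq:power} only if $\vartheta^2\xi^2\gtrsim4(\xi-2)$. At the benchmark point, $\theta_D=10^{-3}$ and $\xi\simeq21$, this fails by a factor of about $2\cdot10^5$.

Adding Poynting's theorem for $S$ to Eq.~\eqref{eq:poyntingA} gives
\begin{equation}
2\xi H\langle\bE_X\cdot\bB_X\rangle=P+2H\sum_{I=S,A}\langle\bE_I^2+\bB_I^2\rangle\,.
\end{equation}
In a stationary state $P=3H\langle\rho+p\rangle\ge0$, where $\rho$ and $p$ are the energy density and pressure of the matter. Hence
\begin{equation}
\langle\bE_X\cdot\bB_X\rangle\ge\langle\bB_S^2\rangle/\xi\,.
\label{eq:EBfromB}
\end{equation}

\subsection{Growth of the sterile field}
\label{sec:growth}

We next bound $\langle\bB_S^2\rangle$ from below, taking $\xi\ge10$. The modes of the amplified helicity obey
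\begin{equation}
S''+S=b\,(S-\vartheta A)\,,\qquad A''+A=-\vartheta b\,(S-\vartheta A)+j\,,
\label{eq:modes}
\end{equation}
where $j$ is the rescaled comoving current. We have defined
\begin{equation}
b\equiv\frac{2\xi}{|\tau|}\equiv\frac1{\zeta^2}\,,\qquad\text{and we write}\quad\Omega^2\equiv b-1\,.
\label{eq:zeta}
\end{equation}
A sterile mode enters the tachyonic band at $\tau_0=-2\xi$, where $\zeta=1$. We make two assumptions.
\begin{enumerate}
\item[(i)] {\it Passivity.} Apart from noise, the current in each mode responds linearly to that mode, with coefficients that may depend on the mean fields. For a perturbation starting at $\tau_0$, the medium stores a comoving energy $U\ge0$, with $U(\tau_0)=0$ and
\begin{equation}
U'\le-\text{Re}(j^*A')+\frac{a'}{a}\,U\,.
\label{eq:passive}
\end{equation}
\item[(ii)] {\it Vacuum seeds.} At $\tau_0$ the sterile mode amplitude contains a component of variance at least $1/(2k)$ that is uncorrelated with the other initial data and with the noise.
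\end{enumerate}
Eq.~\eqref{eq:passive} says that the medium gains energy only from the field, and that this energy dilutes at least as fast as dust. It covers the following currents and their sums:
\begin{itemize}
\item An electric conductivity, $j=-\sigma A'$, with any $\sigma(\tau,k)\ge0$. Here $U=0$.
\item A constant magnetic conductivity, $j=-(s_B/\xi)\,bA$. Here $U=(s_B/\xi)\,b|A|^2/2$.
\item An inertial current, $j'+\nu j=-\omega_p^2A'$, with $\nu\ge0$ and non-decreasing comoving plasma frequency $\omega_p$. Here $U=|j|^2/(2\omega_p^2)$.
\end{itemize}
There is no restriction on the size of these coefficients.

Consider the solution with $S=1$ and $S'=A=A'=0$ at $\tau_0$, and define
\begin{equation}
2\mathcal E\equiv|S'|^2+|A'|^2+|S|^2+|A|^2-b\,|S-\vartheta A|^2+2U\,.
\label{eq:energy}
\end{equation}
Since $b'/b=a'/a>0$, Eqs.~\eqref{eq:modes} and \eqref{eq:passive} imply
\begin{equation}
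\mathcal E'\le\frac{b'}{b}\left(U-\frac b2|S-\vartheta A|^2\right)\le\frac{b'}{b}\,\mathcal E\,.
\end{equation}
Thus $\mathcal E/b$ cannot increase. It vanishes at $\tau_0$, so $\mathcal E\le0$ afterwards. Expanding the square in Eq.~\eqref{eq:energy}, this means
\begin{equation}
-2\vartheta b\,\text{Re}(S^*A)\ge|S'|^2-\Omega^2|S|^2+|A'|^2+(1-\vartheta^2b)|A|^2+2U\,.
\end{equation}
For $\zeta\ge\vartheta$ the last three terms are non-negative. The equation for $S$ then gives an inequality from which the medium has dropped out,
\begin{equation}
\text{Re}(S^*S'')=\Omega^2|S|^2-\vartheta b\,\text{Re}(S^*A)\ge\frac12\left(|S'|^2+\Omega^2|S|^2\right).
\end{equation}
Combining negative energy with a virial identity in this way is a standard tool of plasma stability theory~\cite{LMP}.

With $R=|S|$ we have $RR''=|S'|^2-R'^2+\text{Re}(S^*S'')$ and $|S'|\ge|R'|$. Therefore $2RR''\ge R'^2+\Omega^2R^2$, or
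\begin{equation}
\big(\sqrt R\,\big)''\ge\frac{\Omega^2}{4}\sqrt R\,.
\end{equation}
In particular $\sqrt R$ is convex and never falls below one. Eq.~\eqref{eq:lemma} of Appendix~\ref{app:growth}, with $\lambda=1/2$, now gives the first inequality in
\begin{equation}
\frac{\zeta}{9\,\xi^{1/3}}\exp\left[\xi(\pi-4\zeta)\right]\ \le\ |S|\ \le\ \exp\left[\pi\xi(1+\vartheta^2)\right],\qquad\vartheta\le\zeta\le0.9\,.
\label{eq:twosided}
\end{equation}
For the second, let $N^2=|S|^2+|A|^2$. From $\mathcal E\le0$ and $|S-\vartheta A|^2\le(1+\vartheta^2)N^2$ we get $N'\le[(1+\vartheta^2)b-1]^{1/2}N$, and the integral of this square root is at most $\pi\xi(1+\vartheta^2)$. The vacuum amplification exponent is thus reduced by a relative amount of order $\vartheta$ at most, however large the conductivity.

By assumption (ii), the variance of each mode is at least $|S|^2/(2k)$. Integrating over momenta, with $k/a=2\xi H\zeta^2$, gives
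\begin{equation}
\langle\bB_S^2\rangle\ge\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{a^4}\frac{|S|^2}{2k}=\frac{8\,\xi^4H^4}{\pi^2}\int d\zeta\,\zeta^7|S|^2\,.
\label{eq:Bint}
\end{equation}
Vacuum subtractions grow only as powers of $\xi$ and are negligible. Together with Eq.~\eqref{eq:EBfromB}, we arrive at
\begin{equation}
\frac{\langle\bE_X\cdot\bB_X\rangle}{H^4}\ge\frac{\xi^{7/3}}{100}\exp(2\pi\xi)\int_\vartheta^{0.9}d\zeta\,\zeta^9\exp(-8\xi\zeta)\,.
\label{eq:EBsterile}
\end{equation}
For $\vartheta\xi\le1/4$ the integral exceeds $0.99\cdot9!/(8\xi)^{10}$, and so
\begin{equation}
\langle\bE_X\cdot\bB_X\rangle\ge3\cdot10^{-6}\,\xi^{-23/3}\exp(2\pi\xi)\,H^4\,.
\label{eq:EBsimple}
\end{equation}
Neither bound involves the lepton masses.

The benchmark of Ref.~\cite{DSY} has $\xi_0=21.2$, $\xi_p=4.1$ and $Y=5.0\cdot10^{27}$. At $\xi=\xi_0$, Eq.~\eqref{eq:EBsimple} gives more than $10^{42}H^4$, whereas the millicharge estimate for massless leptons is about $10^{27}H^4$. Already at $\xi=15.5$, the two terms on the left of Eq.~\eqref{eq:balance} exceed $0.7$ and $0.8$. The relaxion therefore rolls with $\xi<15.5$ in the unbroken phase. Removing the leptons altogether gives $\xi\simeq13$, by Eq.~\eqref{eq:vacuum}. Lifting the Schwinger effect thus slows the relaxion by less than $20\%$ and leaves it far above $\xi_p$.

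\section{Dark relaxion with a single massless photon}
\label{sec:model}

The obstruction is the existence of a light vector to which no charge couples. It disappears if only one of the two vectors is light during relaxation. We therefore set the kinetic mixing to zero and add a complex scalar $\Sigma$,
\begin{equation}
\mathcal L\supset\left|\left[\partial_\mu-iq\,(g'B_\mu-g_XX_\mu)\right]\Sigma\right|^2-m_\Sigma^2(I)|\Sigma|^2-\lambda_\Sigma|\Sigma|^4+\frac{\alpha_D}{4\pi f_D}\phi X_{\mu\nu}\tilde X^{\mu\nu}\,.
\label{eq:model}
\end{equation}
Here $B_\mu$ is the hypercharge boson, $q\ll1$ is the hypercharge of $\Sigma$, and $qg_X$ is its coupling to the dark photon. The mass term depends on the inflaton $I$. We take it to be negative during relaxation and to turn positive afterwards, before the last 60 e-folds. Both $|m_\Sigma|$ and $\langle\Sigma\rangle=v_\Sigma/\sqrt2$ are of order $M$, so $\Sigma$ brings no new hierarchy problem.

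Each ingredient has a precedent. A temporary breaking of electromagnetism was proposed in Ref.~\cite{LP}, a photon mass from a millicharged scalar was considered in Ref.~\cite{West}, and mass mixing with hypercharge is known to generate millicharges~\cite{KN}. We use them to give the SM fermions a charge that no second photon can screen.

During relaxation the neutral gauge bosons have the mass terms
\begin{equation}
\frac12q^2v_\Sigma^2\,(g'B_\mu-g_XX_\mu)^2+\frac18v_{\rm eff}^2\,(g_2W^3_\mu-g'B_\mu)^2\,.
\end{equation}
The scale $v_{\rm eff}$ includes the QCD condensate, which is present because $H\ll\Lambda_{\rm QCD}$. It is therefore non-zero even in the ``unbroken'' phase $v=0$. In both phases exactly one vector $V_\mu$ is massless. It lies along
\begin{equation}
g_2W^3_\mu=g'B_\mu=g_XX_\mu=gV_\mu\,,\qquad\frac1{g^2}=\frac1{g_2^2}+\frac1{g'^2}+\frac1{g_X^2}=\frac1{e^2}+\frac1{g_X^2}\,,
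\end{equation}
where $g$ is fixed by canonical normalisation. Below the masses of the other two vectors,
\begin{equation}
\mathcal L\supset-\frac14V_{\mu\nu}V^{\mu\nu}+\frac{\phi}{4\pi f}V_{\mu\nu}\tilde V^{\mu\nu}-gV_\mu J^\mu_{\rm em}\,,\qquad f=\frac{g_X^2}{g^2}\frac{f_D}{\alpha_D}\,.
\label{eq:eft}
\end{equation}
This is the theory to which Section~\ref{sec:meanfield} applies. Corrections from the heavy vectors are estimated in Appendix~\ref{app:medium}. The charge $g$ does not depend on $q$ and can take any value below $e$. Once $\Sigma$ returns to the origin, the ordinary photon is massless again and the relaxion couples only to $X$.

The disappearance of the condensate must not disturb the relaxed Higgs mass. The square of the vector mass matrix has a trace containing $g'^4q^2v_\Sigma^2|h|^2$, so the one-loop potential gives
\begin{equation}
|\delta m_h^2|\simeq\frac{3g'^4}{64\pi^2}\,q^2v_\Sigma^2\,\ln\frac{M^2}{q^2v_\Sigma^2}\,.
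\label{eq:shift}
\end{equation}
This is below the weak scale for $qv_\Sigma\lesssim1$~TeV, which is why $q$ must be small. We take the coupling $|\Sigma|^2|h|^2$ to have this radiative size, which is technically natural. As in other relaxion models, the inflaton is assumed not to shift the Higgs mass directly.

\section{Schwinger production and gauge friction}
\label{sec:schwinger}

We now bound the friction in the theory~\eqref{eq:eft}, using the mean-field equations of Section~\ref{sec:meanfield}. In this Section $E$ and $B$ are measured in units of $H^2$. The Higgs vev enters through
\begin{equation}
d\equiv\frac{\pi m_e^2(v)}{gH^2}\ \propto\ v^2\,.
\end{equation}

\subsection{Unbroken phase and small vev}

To show that the relaxion keeps rolling we need an upper bound, which we obtain by the method of Refs.~\cite{DM,DEM}. Suppose that $s\ge CB$ for some constant $C$. Eq.~\eqref{eq:constraint} then gives $B\le\xi E-CE^2$, and maximising over $E$ yields
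\begin{equation}
EB\le\xi E^2-CE^3\le\frac{4\,\xi^3}{27\,C^2}\,.
\label{eq:massless}
\end{equation}
With three massless leptons $C=3\tilde c$. We do not assume $E\simeq B$, so this is more conservative than the quadratic estimate used in Ref.~\cite{DSY}.

For $v\neq0$ we keep only the electron, since other species increase $s$. If $E>d$, Eq.~\eqref{eq:massless} holds with $C=\tilde c\exp(-1)$. If $E\le d$, we use $B\le\xi E$. In all cases,
\begin{equation}
EB\le\max\left\{\xi d^2,\ \frac{1.1\,\xi^3}{\tilde c^2}\right\}.
\label{eq:upper}
\end{equation}
This includes the rise in friction when the tau and the muon decouple.

\subsection{Broken phase}

To show that the relaxion stops we need a lower bound. Either the current is small and the field grows almost freely, or the current is large and the field must be near the Schwinger threshold. We now make this precise. Let $\xi\ge16$ and $\tilde cd\ge6$, and assume vacuum seeds for $V$ as in Section~\ref{sec:growth}. We show that every stationary solution satisfies
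\begin{equation}
EB\ge\min\left\{\frac{d^2}{10\,W_0^2(0.55\,\tilde cd)},\ 4\cdot10^{12}\right\},
\label{eq:lower}
\end{equation}
where $W_0$ is the Lambert function.

Write $r=B/E$ and $w=d/E$. Eqs.~\eqref{eq:constraint} and \eqref{eq:s} become\footnote{For the vevs at which we use Eq.~\eqref{eq:lower}, all other charged particles are more than 100 times heavier than the electron. For $w>10^{-2}$ their relative contribution to $s$ is at most of order $\exp(-100)$. For $w\le10^{-2}$, the first two cases below follow directly from $EB=rd^2/w^2$ and $r>1/10$. The third case does not use Eq.~\eqref{eq:s}.}
\begin{equation}
\xi_{\rm eff}\,r=1+r^2+s_E\,,\qquad w\exp(w)=\frac{\tilde cd\;r\coth(\pi r)}{s}\,,\qquad EB=\frac{r\,d^2}{w^2}\,.
\label{eq:rw}
\end{equation}
The first equation implies $1/\xi_{\rm eff}<r<\xi_{\rm eff}$. There are three cases.

\paragraph{Large magnetic conductivity.} Let $\xi_{\rm eff}<10$. Then $r>1/10$ and $s\ge s_Br>6r$. Hence $w\exp(w)<\tilde cd\coth(\pi/10)/6<0.55\,\tilde cd$, and $EB$ exceeds the first entry in Eq.~\eqref{eq:lower}.

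\paragraph{Large electric conductivity.} Let $\xi_{\rm eff}\ge10$ and $s_E>\xi_{\rm eff}/5-1$. Then $r>1/5$ and $s>1$. Since $r\coth(\pi r)\le r+1/\pi$,
\begin{equation}
EB\ge\frac{r\,d^2}{W_0^2\big(\tilde cd\,(r+1/\pi)\big)}\,.
\end{equation}
Here $W_0\ge1$, so its logarithmic derivative $1/(1+W_0)$ is at most $1/2$, and the right-hand side increases with $r$. Its value at $r=1/5$ again exceeds the first entry in Eq.~\eqref{eq:lower}.

\paragraph{Small conductivities.} Let $\xi_{\rm eff}\ge10$ and $s_E\le\xi_{\rm eff}/5-1$. Define $\zeta$, $\Omega$ and $\tau_0$ as in Section~\ref{sec:growth}, with $\xi$ replaced by $\xi_{\rm eff}$. Take the solution of Eq.~\eqref{eq:modeV} with $V=1$ and $V'=0$ at $\tau_0$, and write $V=\zeta^{2s_E}u$. Then
\begin{equation}
u''=\left[\Omega^2+\frac{s_E(s_E+1)}{\tau^2}\right]u\,,\qquad u(\tau_0)=1\,,\qquad u'(\tau_0)=\frac{s_E}{|\tau_0|}\,.
\end{equation}
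The function $u$ stays positive, so Eq.~\eqref{eq:lemma} applies with $\lambda=1$. We insert the result in the analogue of Eq.~\eqref{eq:Bint} and use $EB=B^2/r>B^2/\xi_{\rm eff}$. This gives
\begin{equation}
EB\ge\frac{\xi_{\rm eff}^{8/3}}{16}\int_{0.05}^{0.5}d\zeta\,\zeta^4\exp\left[\xi_{\rm eff}\left(2\pi-8\zeta+\frac45\ln\zeta\right)\right].
\end{equation}
The function in round brackets is concave and positive at both endpoints, so the right-hand side increases with $\xi_{\rm eff}$. At $\xi_{\rm eff}=10$ the integral exceeds $0.99\exp(20\pi)\,12!/80^{13}>1.6\cdot10^{11}$, and the prefactor is $29$. Thus $EB>4\cdot10^{12}$, which completes the derivation of Eq.~\eqref{eq:lower}.

\subsection{Selection of the weak scale}

By Eq.~\eqref{eq:balance}, the friction needed to slow the relaxion to $\xi_p$ is
\begin{equation}
Y_p\equiv Y\left(1-\xi_p/\xi_0\right).
\end{equation}
Choose parameters such that
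\begin{equation}
16\le\xi_p<\xi_0\,,\qquad\frac{1.1\,\xi_p^3}{\tilde c^2}<Y_p<4\cdot10^{12}\,.
\label{eq:conditions}
\end{equation}
If $\xi_pd^2<Y_p$, Eq.~\eqref{eq:upper} makes the left-hand side of Eq.~\eqref{eq:balance} smaller than one for all $\xi\le\xi_p$. Every stationary state then clears the barriers. If the first entry in Eq.~\eqref{eq:lower} exceeds $Y_p$, the left-hand side is larger than one for all $\xi\ge\xi_p$, and no stationary state clears them. The relaxion is therefore trapped between $d_-$ and $d_+$, where
\begin{equation}
d_-=\sqrt{Y_p/\xi_p}\,,\qquad\frac{d_+}{W_0(0.55\,\tilde cd_+)}=\sqrt{10\,Y_p}\,.
\label{eq:window}
\end{equation}
Eq.~\eqref{eq:conditions} ensures that $\tilde cd>16$ in this interval. In terms of the electron Yukawa coupling $y_e$, the selected vev is $v=(2gd/\pi)^{1/2}H/y_e$. It depends on the parameters only through powers and logarithms.

\section{Phenomenology of the unscreened portal}
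\label{sec:pheno}

\subsection{Constraints from relaxation}

\begin{table}[t]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$H$ & $M=v_\Sigma$ & $\epsilon$ & $\Lambda_p$ & $f_p$ & $f$ & $g$ & $q$\\
\hline
$2\cdot10^{-6}$ GeV & $2\cdot10^6$ GeV & $1.2\cdot10^{-29}$ & 2.4 MeV & 120 MeV & 40 MeV & 0.25 & $10^{-6}$\\
\hline
\end{tabular}
\caption{Benchmark point. It corresponds to $g_X=0.44$, $f_D/\alpha_D=13$~MeV and a relaxion mass $\Lambda_p^2/f_p=48$~keV.}
\label{tab:benchmark}
\end{table}

For the parameters in Table~\ref{tab:benchmark} we have $\xi_0=31.8$, $\xi_p=16.2$, $Y=7.54\cdot10^{11}$ and
\begin{equation}
Y_p=3.70\cdot10^{11}\,,\qquad\tilde c=1.32\cdot10^{-4}\,,\qquad d=8.2\cdot10^5\left(\frac{v}{246\GeV}\right)^2.
\end{equation}
Since $1.1\,\xi_p^3/\tilde c^2=2.7\cdot10^{11}$, the conditions~\eqref{eq:conditions} hold. At $v=0$, Eq.~\eqref{eq:massless} limits the gauge friction to about $4\%$ of the slope. At $v=100$~GeV we have $\xi_pd^2=3.0\cdot10^{11}<Y_p$. At $v=850$~GeV we have $W_0(0.55\,\tilde cd)=4.96$, and Eq.~\eqref{eq:lower} gives $3.9\cdot10^{11}>Y_p$. The relaxion thus stops at
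\begin{equation}
100\GeV<v<850\GeV\,.
\end{equation}

We do not need to know where in this interval it stops. Multiply $H$, $\Lambda_p$, $f$ and $f_p$ by a factor $\gamma$, $M$ by $\gamma^{1/2}$ and $\epsilon$ by $\gamma^{3/2}$. This leaves $\xi_0$, $\xi_p$, $Y$ and $H/M^2$ unchanged. The mean-field equations contain $v$ only through $v/H$, so the final vev is multiplied by $\gamma$. Some $\gamma$ between $246/850$ and $246/100$ therefore gives $v=246$~GeV. The corresponding cut-off satisfies
\begin{equation}
1.0\cdot10^6\GeV<M<3.2\cdot10^6\GeV\,.
\label{eq:cutoff}
\end{equation}

The other requirements on the relaxion are also met. We quote them at $\gamma=1$, with $M_P$ the reduced Planck mass. Each is either independent of $\gamma$ or satisfied by many orders of magnitude.
\begin{itemize}
\item The inflaton dominates the energy density, $H>M^2/M_P=1.6\cdot10^{-6}$~GeV.
\item The rolling is classical, $\epsilon M^3/H^3=1.2\cdot10^7$.
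\item The potential has local minima, $\Lambda_p^4/(f_p\,\epsilon M^3)=2.9$. One period is crossed in less than a fifth of a Hubble time.
\item The scan is fine and slow. The squared Higgs mass changes by about $2\cdot10^{-22}$~GeV$^2$ per Hubble time.
\item Inflation need not be eternal, $N_e\sim(H/\epsilon M)^2=7\cdot10^{33}\ll8\pi^2M_P^2/H^2\simeq10^{50}$.
\item Fragmentation is negligible. By Eq.~(3.15) of Ref.~\cite{Fragmentation}, at constant velocity the ratio of its friction to Hubble friction is
\begin{equation}
\frac{\dot\phi^2}{96\pi^2f_p^4}\exp\left(\frac{\pi\Lambda_p^8}{2f_pH\dot\phi^3}\right),
\end{equation}
which stays below $10^{-3}$ for $\xi_p\le\xi\le\xi_0$.
\item The shift~\eqref{eq:shift} in the squared Higgs mass is about $10^{-2}$~GeV$^2$.
\end{itemize}

The cut-off~\eqref{eq:cutoff} is close to the largest that this trigger allows. The electron mass affects the friction only if $\tilde cd>\xi$~\cite{DSY}. With $g<e$, $\xi>10$ and $M^2<HM_P$, this criterion requires
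\begin{equation}
M<\frac{(g\,m_eM_P)^{1/2}}{(12\pi\xi)^{1/4}}\lesssim4.4\cdot10^6\GeV\,.
\end{equation}
The gain over Ref.~\cite{DSY} comes from replacing the millicharge $e\theta_D$ by a charge $g$ of order $e$.

\subsection{Constraints from the portal today}

\subsubsection*{Kinetic mixing and stellar cooling}

For $q=0$ the Lagrangian~\eqref{eq:model} is invariant under $X_\mu\to-X_\mu$. It is therefore technically natural for the kinetic mixing to be as small as its one-loop value~\cite{Holdom},
\begin{equation}
\theta_D\sim\frac{q^2e\,g_X}{24\pi^2}\lesssim10^{-15}\,.
\end{equation}
The resulting portal coupling is $g_{\phi X\gamma}=\alpha_D\theta_D/(2\pi f_D)\sim10^{-14}$~GeV$^{-1}$. This is five orders of magnitude below the horizontal-branch limit of $3\cdot10^{-9}$~GeV$^{-1}$ used in Ref.~\cite{DSY}, and far too small to matter in supernovae or in the laboratory.

\subsubsection*{Dark relics}

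The last stage of inflation dilutes any $\Sigma$ quanta and the fields produced during relaxation. Like Ref.~\cite{DSY}, we assume that the inflaton reheats only the SM, to a temperature $T_{\rm rh}<f_p$. Values of $10$--$30$~MeV satisfy this for all $\gamma$ above and are compatible with nucleosynthesis. The rate for $e^+e^-\to X\phi$ given there corresponds to $\Gamma/H\simeq T/T_{\rm dec}$, with
\begin{equation}
T_{\rm dec}\simeq g_*^{1/2}\left(\frac{10^{-3}}{\theta_D}\right)^2\left(\frac{f_D/\alpha_D}{10^4\GeV}\right)^2\text{GeV}\gtrsim10^{12}\GeV
\end{equation}
at our benchmark point. The dark sector then receives an energy density of order $T_{\rm rh}^5/T_{\rm dec}$, which is below $10^{-17}$~GeV$^4$. This gives no appreciable dark radiation. It is also far below $\Lambda_p^4=3\cdot10^{-11}$~GeV$^4$, so the barriers survive and the relaxion does not roll after reheating.

\section{Conclusions}
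\label{sec:conclusions}

A kinetically mixed dark photon does not give the SM fermions a second, independent charge. They couple to one combination of two light vectors, and a rolling relaxion amplifies the other. We have shown that, for small mixing, this prevents the Schwinger effect from controlling dark photon production. The bound on the dissipated power holds for any current. The bound on the growth of the field holds for any passive medium with vacuum seeds. Both apply equally to other axions that roll steadily during inflation and couple through Eq.~\eqref{eq:portal}.

Making one vector massive during relaxation restores the electron mass as a trigger. It also allows a large charge during inflation together with a negligible portal today. The cut-off then exceeds $10^6$~GeV, with no new particles at the weak scale.

The model has costs. It needs a scalar with very small charges and an inflaton-dependent mass, and it loses the observable signatures of the original proposal. We have not constructed the inflaton sector, nor a completion of the dark sector, whose decay constants lie far below $M$ as they do in Ref.~\cite{DSY}. A completion must keep any dark-charged states too heavy to be pair-produced, which calls for strong coupling or an enhanced anomaly coefficient. Finally, the interval~\eqref{eq:window} is derived for a homogeneous relaxion in a stationary mean field, with the trapping criterion~\eqref{eq:trap}. Delayed friction~\cite{Resonant} and relaxion gradients may matter once the gauge friction is comparable to the slope. Simulations like those of Ref.~\cite{Lattice}, extended to the relaxion potential, could test this and locate the final vev.

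\appendix

\section{Growth of a tachyonic mode}
\label{app:growth}

Let $\tau=-2\xi\zeta^2$, $\tau_0=-2\xi$ and $\Omega^2=\zeta^{-2}-1$, with $\xi\ge10$. Suppose that $u''\ge\lambda^2\Omega^2u$ for some $\lambda>0$, with $u(\tau_0)=1$ and $u'(\tau_0)\ge0$. We show that, for $\zeta\le0.9$ and as long as the differential inequality holds,
\begin{equation}
u^2\ge\frac{\zeta}{4\,(4\xi)^{1/3}}\exp\left[2\lambda\xi(\pi-4\zeta)-\frac{2\lambda}{3}\right].
\label{eq:lemma}
\end{equation}

\paragraph{Comparison.} Set $\omega=\lambda\Omega$. Integrating twice gives
\begin{equation}
u(\tau)\ge1+\int_{\tau_0}^\tau d\bar\tau\,(\tau-\bar\tau)\,\omega^2(\bar\tau)\,u(\bar\tau)\,.
\end{equation}
The kernel is non-negative, so iteration yields $u\ge u_0\ge1$, where $u_0''=\omega^2u_0$ with $u_0(\tau_0)=1$ and $u_0'(\tau_0)=0$.

\paragraph{Growth.} The ratio $y=u_0'/u_0$ obeys $y'=\omega^2-y^2$. Both $y$ and $\omega$ vanish at $\tau_0$, and $\omega$ increases, so $y\le\omega$. Hence $Z\equiv u_0'+\omega u_0$ satisfies $Z\le2\omega u_0$, and
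\begin{equation}
Z'=\omega Z+\omega'u_0\ge\left(\omega+\frac{\omega'}{2\omega}\right)Z\,.
\end{equation}
We integrate from any $\tau_1>\tau_0$, where $Z\ge\omega(\tau_1)$, and use $u_0\ge Z/(2\omega)$ once more. For $\tau\ge\tau_1$ this gives
\begin{equation}
u^2\ge\frac{\Omega(\tau_1)}{4\,\Omega(\tau)}\exp\left(2\lambda\int_{\tau_1}^\tau\Omega\,d\bar\tau\right).
\label{eq:wkb}
\end{equation}

\paragraph{Evaluation.} With $\zeta=\cos\alpha$ we have $\Omega=\tan\alpha\le1/\zeta$ and
\begin{equation}
\int_{\tau_0}^\tau\Omega\,d\bar\tau=4\xi\int_\zeta^1d\bar\zeta\,\sqrt{1-\bar\zeta^2}=\xi\,(2\alpha-\sin2\alpha)\,.
\end{equation}
The second form shows that this is at least $\xi(\pi-4\zeta)$, and the third that it is at most $4\xi\alpha^3/3$. Choose $\tau_1$ at $\alpha_1=(4\xi)^{-1/3}$, so that $\cos\alpha_1>0.9$. Then $\Omega(\tau_1)\ge\alpha_1$, and the integral up to $\tau_1$ is at most $1/3$. Inserting these bounds in Eq.~\eqref{eq:wkb} proves Eq.~\eqref{eq:lemma}.

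\section{Residual in-medium effects}
\label{app:medium}

We give here order-of-magnitude checks on the approximations of Sections~\ref{sec:model} and \ref{sec:schwinger} at the benchmark point. They are estimates and not bounds.

\paragraph{Heavy vectors.} One heavy neutral vector has a mass of order $qv_\Sigma\sim1$~GeV. The other is the $Z$ boson, which at $v=0$ still receives a mass above about $10$~MeV from the QCD condensate. A vector of mass $m_V$ responds to the fermion number current $J/g$ with a potential of order $eJ/(g\,m_V^2)$, varying at a rate of at most about $2\xi H$. Eq.~\eqref{eq:constraint} implies $s\le\xi^2/4$. The force exerted by this field, relative to $gE$, is therefore at most of order
\begin{equation}
\frac{e^2}{g^2}\,\frac{\xi^3H^2}{m_V^2}\lesssim2\cdot10^{-3}\,.
\end{equation}
The heavy vectors thus cannot screen the current. They are not tachyonic either, since $\xi H\ll m_V$.

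\paragraph{Scattering and radiation.} Leptons are produced with a density $n\lesssim g^2EB/(4\pi^2H)$ and accelerated to momenta $p\sim gE/H$. With $\alpha_g=g^2/(4\pi)$, their large-angle scattering rate is $n\alpha_g^2/p^2\lesssim10^{-4}H$, so they do not thermalise. For $B\sim E\sim10^6H^2$, the typical size near trapping, the rate of hard synchrotron emission is of order $\alpha_g(gE)^{2/3}p^{-1/3}\sim0.3\,H$. This is below the dilution rate $3H$. We therefore expect moderate corrections to Eq.~\eqref{eq:s}, but no self-sustaining cascade.

\end{document}
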